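\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Stationary strategies in Choquet games:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EMPTY}{\textsc{Empty}}
\newcommand{\NONEMPTY}{\textsc{Nonempty}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Str}{\mathfrak{S}}
\newcommand{\Tac}{\mathfrak{T}}
\newcommand{\Basis}{\mathcal{B}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\maketitle

\begin{abstract}
Dorais and Mummert proved that a winning strategy for \NONEMPTY\ in the
Choquet game can be replaced by a stationary one whenever the space has an
open-finite basis, and in particular whenever it is second-countable
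and~$T_1$. Their theorem applies to every invariant winning condition. We give
a short, self-contained proof of the full theorem, in which the stationary
strategy is defined directly from an arbitrary winning strategy. The same
argument works with any countable basis, so the $T_1$ axiom is not needed.

\vspace{\baselineskip}
\noindent\textbf{Mathematics subject classification:} Primary 91A44;
Secondary 54D70
\end{abstract}

\section{Introduction}

In the \emph{Choquet game} $\Ch(X)$ on a topological space
$X$~\cite{Choquet}, the players \EMPTY\ and \NONEMPTY\ build a sequence of open
sets
\[
  U_0 \supseteq V_0 \supseteq U_1 \supseteq V_1 \supseteq \cdots.
\]
In round $n$, \EMPTY\ names $U_n$ together with a point $x_n \in U_n$, and
\NONEMPTY\ names $V_n$, which must contain~$x_n$. The play is won by
\NONEMPTY\ when $\bigcap_n V_n \neq \varnothing$.\footnote{Many authors call
this the \emph{strong} Choquet game.} A \emph{strategy} for \NONEMPTY\ supplies
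a legal reply as a function of the moves \EMPTY\ has made so far, and it is
\emph{winning} if \NONEMPTY\ wins every play that follows it.

\begin{definition}
A strategy for \NONEMPTY\ is \emph{stationary} if there is a single function
$\Tac$ such that its reply in every round $n$ is $\Tac(x_n,U_n)$.
\end{definition}

Galvin and Telg\'arsky~\cite{GT} obtained stationary winning strategies for
games whose winning condition is preserved when the open sets are made smaller.
The condition $\bigcap_n V_n \neq \varnothing$ is not of that kind. Dorais and
Mummert~\cite{DM} treated it, along with every other \emph{invariant}
condition, on spaces with an open-finite basis. They also constructed such a
basis for each second-countable $T_1$ space, and so obtained the $T_1$ case of
the following theorem.

\begin{theorem}\label{T:countable}
On a second-countable space, the existence of a winning strategy for
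\NONEMPTY\ in the Choquet game implies the existence of a stationary one.
\end{theorem}

Our purpose is to prove both results by one short argument, which relies on no
earlier result. The common statement is Theorem~\ref{T:main}.

The proof in~\cite{DM} modifies the given strategy four times. The strategy is
confined to a basis, made \emph{stable} under repeated moves, converted by
Zorn's Lemma into a \emph{trace strategy}, and finally made stationary by means
of \emph{good triples}. We use none of the intermediate strategies, and we do
not construct a new basis. We do keep two ideas from that proof: forgotten
points are replaced by substitutes chosen in advance, and the stationary reply
is an intersection of replies to finitely many possible histories. Related
devices are used by Mummert and Stephan~\cite{MS}, who attach finitely many
partial plays to a basic open set, and by de~Brecht~\cite{dB}, who indexes
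partial plays by the basic open sets that \EMPTY\ has chosen.

Among later results, Becher and Grigorieff~\cite{BG} found stationary winning
strategies on quasi-Polish spaces, which are second-countable but need not
be~$T_1$. \"Onal and Soyarslan~\cite{OS} derived stationary winning strategies
from arbitrary winning strategies on spaces with certain Noetherian bases. We
know the latter work only from its abstract, and it may overlap with the cases
of Theorem~\ref{T:main} that go beyond~\cite{DM}.

\subsection*{Graded bases}

We assume no separation axioms, and we take the members of a basis to be
nonempty. A basis is \emph{open-finite} if none of its members is contained in
infinitely many others. The following definition lets us treat open-finite and
countable bases together.

\begin{definition}\label{D:grading}
A \emph{grading} of a basis $\Basis$ is a function $r \colon \Basis \to \omega$
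such that, for every $C \in \Basis$, the set
\[
  \set{B \in \Basis : B \supseteq C \text{ and } r(B) \leq r(C)}
\]
is finite.
\end{definition}

\noindent
An open-finite basis is graded by the constant function~$0$. A countable basis
is graded by any injection into~$\omega$. A basis that is a union of
point-finite families $\Basis_n$, $n<\omega$, is graded by
$r(B) = \min\set{n : B \in \Basis_n}$.

\section{Generalized Choquet games}

We now allow other winning conditions, as in~\cite{GT,DM}. Given a set $P$ of
descending sequences of open subsets of $X$, the game $\Ch_P(X)$ has the same
moves as $\Ch(X)$, and \NONEMPTY\ wins when
$\seq{U_0,V_0,U_1,V_1,\dots}$ belongs to~$P$.

\begin{definition}
Two descending sequences of open sets are \emph{equivalent} if every term of
either one contains some term of the other. The set $P$ is \emph{invariant} if
it is a union of equivalence classes.
\end{definition}

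\noindent
A descending sequence is equivalent to each of its subsequences. Equivalent
sequences have the same intersection, so the winning condition of $\Ch(X)$ is
invariant.

Given a strategy $\Str$ for \NONEMPTY, a \emph{position} is a finite sequence
$p = \seq{x_i,U_i}_{i<n}$ of moves that \EMPTY\ can legally make
against~$\Str$. We write $\Str(p)$ for the reply to the last of these moves,
and we put $\Str(\varnothing) = X$. Thus a position $p$ extends to a position
$p\cat\seq{x,U}$ exactly when $U$ is open and $x \in U \subseteq \Str(p)$.

\subsection{Stationary strategies}

The plan is to attach one position to each finite chain of basic open sets
before the game begins. \NONEMPTY\ then answers a move as though it had been
made at all of the relevant positions at once.

\begin{theorem}\label{T:main}
Suppose that $X$ has a basis with a grading, for instance an open-finite or a
countable basis, and that $P$ is invariant. If some strategy for \NONEMPTY\ is
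winning in $\Ch_P(X)$, then so is some stationary strategy.
\end{theorem}

\begin{proof}
Fix a basis $\Basis$, a grading $r$, and a winning strategy~$\Str$. By a
\emph{chain} we mean a nonempty finite sequence $\seq{C_0,\dots,C_k}$ of members
of $\Basis$ with
\[
  C_0 \supsetneq \dots \supsetneq C_k
  \qquad\text{and}\qquad
  r(C_0) \leq \dots \leq r(C_k).
\]
Only finitely many chains end with a given set $C$, because their terms are
distinct members of the finite set in Definition~\ref{D:grading}.

By recursion on length, we attach to each chain $s$ a position $p_s$ such that
$\Str(p_s)$ contains the last term of~$s$. If $s$ has one term, let
$p_s = \varnothing$. For a chain $t = s\cat C$, where $s$ ends with $B$, ask
whether there is a point $y \in B$ with
\begin{equation}\label{E:test}
  C \subseteq \Str(p_s\cat\seq{y,B}).
\end{equation}
If there is, choose one and let $p_t = p_s\cat\seq{y,B}$. If there is not, let
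$p_t = \varnothing$.

For each move $\seq{x,U}$, choose $B = B(x,U) \in \Basis$ with
$x \in B \subseteq U$, taking $B \neq U$ whenever possible, and define
\begin{equation}\label{E:tactic}
  \Tac(x,U) = \bigcap
  \set{\Str(p_s\cat\seq{x,B}) : s \text{ is a chain ending with } B}.
\end{equation}
There are finitely many such chains, and $\seq{B}$ is one of them. Hence
$\Tac(x,U)$ is an open set with $x \in \Tac(x,U) \subseteq B \subseteq U$, and
$\Tac$ is a stationary strategy.

Let $\seq{x_n,U_n,V_n}_{n<\omega}$ be a play following $\Tac$, and put
$B_n = B(x_n,U_n)$, so that
\[
  U_n \supseteq B_n \supseteq V_n \supseteq U_{n+1}.
\]
It suffices to find a play following $\Str$ in which the open sets of \EMPTY\
form a subsequence of $\seq{B_n}_{n<\omega}$. Indeed, the sequences of open sets
in the two plays are then both equivalent to $\seq{B_n}_{n<\omega}$. The one
played against $\Str$ lies in $P$, and by invariance so does the other.

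\emph{Case 1: there is an $m$ such that $B_n = B_m$ for all $n \geq m$.}
Take $n = m+1$. From $B_n \subseteq U_n \subseteq B_m$ we get $B_n = U_n$. By
the choice of $B(x_n,U_n)$, no basic neighborhood of $x_n$, and hence no open
neighborhood of $x_n$, is properly contained in~$B_n$. The only legal reply to
$\seq{x_n,B_n}$ is therefore $B_n$ itself. So \EMPTY\ can make this move in
every round against $\Str$, which gives the required play.

\emph{Case 2: there is no such $m$.}
Choose $n_0$ to minimize $r(B_n)$ over all $n$, and choose $n_{k+1}$ to minimize
$r(B_n)$ over those $n$ with $B_n \subsetneq B_{n_k}$. Then $n_k < n_{k+1}$.
The minima are taken over smaller and smaller sets, so
$r(B_{n_k}) \leq r(B_{n_{k+1}})$. Thus each
$s(k) = \seq{B_{n_0},\dots,B_{n_k}}$ is a chain, and~\eqref{E:tactic} gives
\[
  B_{n_{k+1}} \subseteq V_{n_k}
  \subseteq \Str(p_{s(k)}\cat\seq{x_{n_k},B_{n_k}}).
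\]
This says that the point $x_{n_k}$ satisfies~\eqref{E:test} for the chain
$t = s(k+1)$. Consequently the recursion chose a point $y_k$, possibly different
from $x_{n_k}$, and set
\[
  p_{s(k+1)} = p_{s(k)}\cat\seq{y_k,B_{n_k}}.
\]
Since $p_{s(0)} = \varnothing$, every finite initial segment of
$\seq{y_k,B_{n_k}}_{k<\omega}$ is a position. These are the moves of \EMPTY\ in
the required play.
\end{proof}

\noindent
Taking $r = 0$ gives the theorem of Dorais and Mummert on open-finite bases and
invariant properties. Taking $r$ injective gives Theorem~\ref{T:countable},
again for every invariant property.

Three features of the argument account for its length. First,
condition~\eqref{E:test} asks only that a reply of $\Str$ contain the next set
of the chain. No reply has to be recorded or reproduced, so $\Str$ need not play
basic sets or be a trace strategy. Second, \NONEMPTY\ shrinks the open set
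whenever possible, a rule that appears in~\cite{DM} in connection with bases of
countable order. A play can then stall forever only at a move to which all
strategies reply alike, so stability is not needed. Third, $\Str$ is simulated
only along a subsequence of the rounds, which allows a countable basis to be
used as it is given.

The next example shows that, without the $T_1$ axiom, a countable basis cannot
always be exchanged for an open-finite one.

\begin{example}
There is a second-countable $T_0$ space in which every basis contains an
infinite strictly ascending sequence. In particular, no basis is open-finite.
\end{example}

\begin{proof}
Let $X = [0,1]$, with open sets $\varnothing$, $X$, and $(a,1]$ for
$0 \leq a < 1$. This space is $T_0$, and $X$ together with the sets $(a,1]$ for
rational $a$ is a countable basis. Let $\Basis$ be any basis. If
$0 \leq a < b \leq 1$, then a basic neighborhood of $b$ inside $(a,1]$ has the
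form $(c,1]$ with $a \leq c < b$. So the numbers $c$ with $(c,1] \in \Basis$ are
dense in $[0,1]$ in the usual sense. A strictly decreasing sequence of them
gives a strictly ascending sequence in~$\Basis$.
\end{proof}

\end{document}
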